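\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\sectionfont{\centering\normalsize}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\diag}{diag}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ku}{\widetilde{K}}
\newcommand{\Mu}{\widetilde{M}}

\begin{document}

\title{\large\textbf{SHORT COUNTEREXAMPLES TO TOTARO'S QUESTION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gordon-Sarney and Suresh showed that a torsor under a connected linear
algebraic group can have a zero-cycle of degree 2 without having a closed point
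of degree 1 or 2. We prove this in a few lines, by an explicit example that
needs no class field theory. Their preprint also asserts that there are such
torsors in every rank $\geq 3$ over complete discretely valued fields with
global residue field, but the torsors it proposes have no zero-cycle of degree
2. We prove that assertion in full for tori, and in every rank $\geq 4$ for
semisimple groups.
\end{abstract}

\section{Introduction}

A variety with points over extensions of degrees $m_1,\dots,m_r$ of its ground
field has a zero-cycle of degree $\gcd(m_1,\dots,m_r)$. In general no single
point accounts for this cycle. Two well-known questions ask whether torsors
behave better. In both, $X$ is a torsor under a smooth connected linear
algebraic group.

\medskip\noindent
\textbf{Serre's Question} (\cite{Se}). Must $X$ be trivial if it carries a
zero-cycle of degree 1?

\medskip
The answer is yes over number fields, by Sansuc \cite{Sa}, and for reductive
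groups with factors of types $A$, $B$, $C$ in characteristic $\neq 2$, by
Bhaskhar \cite{Bh}.

\medskip\noindent
\textbf{Totaro's Question} (\cite{To}). Does a zero-cycle of degree $d\geq 1$ on
$X$ force a closed \'etale point whose degree divides $d$?

\medskip
Positive results are due to Totaro and to Garibaldi--Hoffmann \cite{GH} for
certain exceptional groups, to Black--Parimala \cite{BP} for simply connected
groups of rank $\leq 2$, and to Gordon-Sarney \cite{Go} for tori of rank
$\leq 2$. Ofek--Reichstein--Scavia \cite{ORS} recently treated groups defined
over an algebraically closed field of good characteristic, with torsors over
iterated Laurent series fields.

The main theorem of Gordon-Sarney--Suresh \cite{GS} is that the general answer
is no. Call a torsor a \emph{counterexample} if it has a zero-cycle of degree 2
and no closed point of degree 1 or 2. Section 2 reproves their theorem using
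only the parity of a valuation (see \ref{first}):

\begin{thm}
Let $K=\Q((t))$ and $F=K(\theta)$, where $\theta^6+\theta^2+1=0$. The equations
\[
N_{F/K}(x)=tz^2\neq 0,\qquad r^2+s^2=-1
\]
define a torsor under a $K$-torus, and this torsor is a counterexample.
\end{thm}

The theorem of \cite{GS} comes with refinements that prescribe the field and
the rank. In Section 3 we prove the following (see \ref{torus},
\ref{semisimple}, \ref{padding}):

\begin{thm}\label{ranks}
Let $K$ be complete for a discrete valuation whose residue field $k$ is global
of characteristic $\neq 2$. There are counterexamples over $K$ under tori of
every rank $n\geq 3$, and under connected semisimple groups of every rank
$n\geq 4$.
\end{thm}

Theorems 1.1 and 1.2 of \cite{GS} state this with $n\geq 3$ in both cases. (The
first is printed with ``over $k$'', but its group is constructed over $K$.)
The argument given there is incorrect for every $n$. It takes an extension
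$L/K$ of odd prime degree $p$ and a quaternion algebra $D$ over $L$ with
$\cores_{L/K}D$ of index 4. Its torsors have a point over $M$ exactly when
$D\otimes_KM$ is split. Any such $M$ splits $\cores_{L/K}D$, so \emph{every}
zero-cycle has degree divisible by 4. The faulty step is the claimed point of
degree $2p$: a quadratic extension $F/L$ that splits $D$ need not split all the
factors of $D\otimes_KF$.

We keep several ideas from that argument: an unramified cubic extension,
quaternion algebras over it chosen by approximation at split places, and the
aim of a point of degree 6. The new step is to pass to a double cover of the
group, for which one split factor is enough to lift a point. The only
arithmetic used is weak approximation and the existence of split places.

Section 3 of \cite{GS} is independent of this error. In Section 4 we keep its
group and its idea of counting $p$th power classes, and replace its four lemmas
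by one paragraph. This gives \cite[Theorem 1.3]{GS} for the two fields treated
there (see \ref{padic}, \ref{rank8}). That statement cannot hold for all local
fields, as $\mathbb{R}$ shows.

\begin{thm}
Over $\Q_2$ and over $\Q$ there are counterexamples under semisimple groups of
rank 8 and under tori of rank 8.
\end{thm}

Our references to \cite{GS} are to the arXiv text. Besides the journal version,
a 2021 publication by the same authors is cited in \cite[Remark 7.8]{BR}. We
have seen neither, and claim no priority for noticing the error.

We do not prove the semisimple case $n=3$ over $K$. The group proposed for it
in \cite{GS} never gives a counterexample (\ref{never}), and our semisimple
counterexample of rank 3 needs the larger field $K((s))$ (\ref{rank3}). So one
question remains.

\begin{ques}
For which $K$ as in (\ref{ranks}) is there a counterexample under a semisimple
group of rank 3?
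\end{ques}

\section{An Example over $\Q((t))$}

This section contains a complete proof that Totaro's question has a negative
answer. The first equation below rules out unramified quadratic extensions, the
second rules out ramified ones, and a sextic field with no quadratic subfield
solves both.

\begin{lem}\label{sextic}
The polynomial $x^6+x^2+1$ is irreducible over $\Q(\sqrt c)$ for all $c\in\Q^*$.
\end{lem}

\begin{proof}
Let $y$ be a root of the irreducible cubic $y^3+y+1$. It suffices to show that
$cy$ is never a square in $\Q(y)$. If it were, its norm $-c^3$ would be a
square in $\Q$, and so $-y$ would be a square in $\Q(y)$. But Hensel's lemma
embeds $\Q(y)$ in $\Q_3$ with $y\equiv1\pmod 3$, and $-1$ is not a square
modulo 3.
\end{proof}

\begin{thm}\label{first}
Let $K=\Q((t))$ and $F=K(\theta)$, where $\theta^6+\theta^2+1=0$. The variety
$X$ given by $N_{F/K}(x)=tz^2\neq0$ and $r^2+s^2=-1$ is a counterexample.
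\end{thm}

\begin{proof}
It is a torsor under the group $N_{F/K}(x)=z^2\neq 0$, $r^2+s^2=1$. This group
is a torus, since the equation $x_1\cdots x_6=z^2$ can be solved for $x_1$.

There is a point over $K(\sqrt t,\sqrt{-1})$, namely
$(x,z,r,s)=(1,1/\sqrt t,\sqrt{-1},0)$. There is also a point over $F$: take
$(r,s)=(\theta^3,\theta)$, and note that the norm $F\otimes_KF\to F$ is onto
because $F$ is a factor of $F\otimes_KF$. These fields have degrees 4 and 6, so
$X$ has a zero-cycle of degree 2.

Let $[M:K]\leq2$. If $M/K$ is ramified, then $M\simeq\Q((\pi))$ can be ordered,
and $r^2+s^2=-1$ has no solution. Otherwise $t$ is a uniformizer of $M$, and by
(\ref{sextic}) $F\otimes_KM$ is an unramified field extension of $M$ of degree
6. Its norms have even valuation, while $tz^2$ has odd valuation.
\end{proof}

\section{Examples of Ranks 3 and 4}

Let $k$ and $K$ be as in (\ref{ranks}). One choice of elements and one
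construction will serve for both tori and semisimple groups.

\begin{lem}\label{data}
There are a cyclic cubic extension $\ell/k$, with group $\langle\sigma\rangle$,
and elements $u\in k^*$ and $a,b\in\ell^*$ such that
\begin{enumerate}
\item neither $a$ nor $b$ lies in $k^*\ell^{*2}$,
\item $(a,\sigma^ib)_\ell$ is split for all $i$,
\item $(u,b\,\sigma b)_\ell$ and $(u,N_{\ell/k}b)_k$ are division, and
\item $(u,ac)_\ell$ and $(ub,ac)_\ell$ are division for all $c\in k^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Take any cyclic cubic $\ell/k$, for instance inside a cyclotomic extension. In
a finite Galois extension of global fields, infinitely many places split
completely. Choose a nondyadic finite place $v$ that splits completely in
$\ell$, and $b$ with valuations $1,0,0$ above $v$. Choose another, $v'$, that
splits completely in
$\Omega=\ell(\sqrt b,\sqrt{\sigma b},\sqrt{\sigma^2b})$. Let $y\in\Omega$ be a
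uniformizer at one place above $v'$ and a unit at the others. Then
$a=N_{\Omega/\ell}(y)$ has valuations $1,0,0$ above $v'$. Let $u$ be a nonsquare
unit at both $v$ and $v'$.

The valuations of $a$ and $b$ give (1). Since $a$ is a norm from each
$\ell(\sqrt{\sigma^ib})$, we have (2). At a suitable place above $v$ or $v'$,
each algebra in (3) and (4) pairs a nonsquare unit with an element of odd
valuation, and so is division. For the last algebra, note that $b$ is a square
at the places above $v'$.
\end{proof}

We now define the double cover; here $K$ may be any field of characteristic
$\neq2$. Let $P$ be an \'etale $K$-algebra, and $B$ a quadratic \'etale algebra
or a quaternion algebra over $P$, with conjugation $g\mapsto\bar g$. Put
$\nu(g)=N_{P/K}(g\bar g)$. Regarding $P^*$ and $B^*$ as algebraic groups over
$K$, set
\[
H=B^*/P^*,\qquad
G=\{(g,z)\in B^*\times\G_m:\nu(g)=z^2\}\big/\{(p,N_{P/K}p):p\in P^*\}.
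\]
Then $G\to H$ has central kernel $\mu_2$, and its fibre over $g$ is
$z^2=\nu(g)$. The group $B^1=\{g:g\bar g=1\}$ maps to $G$ by $g\mapsto(g,1)$,
with finite kernel. This map is onto: over $\overline K$, scale $g$ into $B^1$
and change the sign of one component if $z=-1$. Hence $G$ is a torus or a
connected semisimple group, according to the type of $B$, and its rank is
$[P:K]$.

An $H$-torsor $Y$ has a class $\Delta\in H^2(K,P^*)=\Br(P)$. By Hilbert's
Theorem 90, $Y(M)\neq\emptyset$ if and only if the image $\Delta_M$ of $\Delta$
in $\Br(P\otimes_KM)$ is zero. If $Y$ is the variety of $P$-isomorphisms
$B\to B'$ between quaternion algebras, then $\Delta=[B']-[B]$. See
\cite[\S\S28--29]{KMRT} for this formalism.

\begin{lem}\label{cover}
If $\cores_{P/K}\Delta=0$, then $Y=X/\mu_2$ for some $G$-torsor $X$. For any
such $X$ and any $y\in Y(M)$, write the fibre of $X$ over $y$ as
$z^2=\lambda(y)$, with $\lambda(y)\in M^*/M^{*2}$.
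\begin{enumerate}
\item We have $\lambda(yg)=\lambda(y)\nu(g)$ for $g\in B_M^*$.
\item For $c\in K^*$, another choice of $X$ replaces $\lambda$ by $c\lambda$.
\item Suppose that $\Delta$ is killed by a quadratic extension of $K$, and also
by a sextic extension $F$ such that $B\otimes_PF$ is split for some
$K$-homomorphism $P\to F$. Then $X$ has a zero-cycle of degree 2.
\end{enumerate}
\end{lem}

\begin{proof}
The map $B^1\to G$ induces the norm $R_{P/K}\mu_2\to\mu_2$ on the kernels of
the maps to $H$. So the obstruction in $H^2(K,\mu_2)$ to lifting $Y$ is
$\cores_{P/K}\Delta$. The fibre over $yg$ is the product, as a $\mu_2$-torsor,
of the fibres over $y$ and $g$; this is (1). For (2), twist $X$ by the
$\mu_2$-torsor $z^2=c$. In (3), $Y$ has a point over a quadratic extension, so
$X$ has one over an extension of degree dividing 4. Also $Y(F)\neq\emptyset$,
and the split factor makes $\nu:B_F^*\to F^*$ surjective. By (1), some $F$-point
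of $Y$ lifts to $X$.
\end{proof}

Return to the complete field $K$. Let $t$ be a uniformizer, $\Ku$ the maximal
unramified extension, and $L/K$ the unramified cyclic extension with residue
field $\ell$. Lift $u$ to a unit of $K$ and $a,b$ to units of $L$, keeping the
names, and put
\[
\eta=b\,\sigma b,\qquad w=N_{L/K}(b).
\]
We use two standard facts about units $\alpha,\beta$ of a complete discretely
valued field of residue characteristic $\neq2$ \cite[Ch.~VI, \S1]{La}. First,
$(\alpha,\beta)$ is division exactly when its reduction is. In that case the
elements of integral reduced norm form the order spanned by $1,i,j,ij$. Second,
for a uniformizer $\pi$, the algebra $(\alpha,\pi)$ is split exactly when
$\alpha$ is a square.

In particular $(a,\sigma^ib)$ is split over $L$. An extension $M/K$ of degree
at most 2 is of one of two kinds:
\begin{enumerate}
\item[(U)] $M\subset\Ku$. The residue field of $LM$ is $\ell(\sqrt c)$ with
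$c\in k^*$. By (\ref{data})(1), none of $ua$, $b$, $ub$ is a square in $LM$.
\item[(R)] $M=K(\pi)$, where $\pi^2=ct$ and $c$ is a unit. The residue fields
of $M$ and $LM$ are $k$ and $\ell$.
\end{enumerate}

\begin{thm}\label{torus}
There is a counterexample under a $K$-torus of rank 3.
\end{thm}

\begin{proof}
Take $P=L$ and $B=F=L(\sqrt{ua})$. Let $Y$ be the torsor $y\bar y=\eta$, on which
$g$ acts as multiplication by $g/\bar g$. Its class is
$\Delta=(ua,\eta)=(u,\eta)$, whose corestriction is $(u,w^2)=0$. The field
$K(\sqrt u)$ kills $\Delta$. So does $F$, since the three components of
$\Delta_F$ are $(u,\sigma^i\eta)_F=(a,\sigma^i\eta)_F=0$. As $B\otimes_LF$ is
split, every $X$ in (\ref{cover}) has a zero-cycle of degree 2.

Over $\Ku$, the equations of $Y$ are $y_iy_i'=\sigma^i\eta$ for $i=0,1,2$. Two
$\Ku$-points with unit coordinates differ by some $g$ with unit coordinates, and
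the unit $\nu(g)$ is a square in $\Ku$. So $\lambda$ is constant on these points.
By (\ref{cover})(2) we may choose $X$ so that this constant is the class of $t$.
Then none of these points lifts to $X(\Ku)$.

In case (U), $F\otimes_KM$ is a field. Any $y\in Y(M)$ has unit norm, so it is
a unit and does not lift. In case (R), $\Delta_M\neq0$ by (\ref{data})(3), so
$Y(M)=\emptyset$.
\end{proof}

\begin{thm}\label{semisimple}
There is a counterexample under a connected semisimple $K$-group of rank 4.
\end{thm}

\begin{proof}
Take $P=L\times K$, and let $Y$ be the variety of $P$-isomorphisms from
\[
B=(u,at)_L\times(w,u)_K\qquad\text{to}\qquad B'=(ub,at)_L\times(w,ut)_K.
\]
Then $\Delta=\big((b,t),(w,t)\big)$, whose corestriction is $2(w,t)=0$. The
field $K(\sqrt t)$ kills $\Delta$. So does $F=L(\sqrt{at})$, since the
components of $\Delta_F$ are the classes $(\sigma^ib,t)_F=(\sigma^ib,a)_F=0$ and
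their sum. As $F$ splits $(u,at)_L$, (\ref{cover}) gives a torsor $X$ with a
zero-cycle of degree 2.

In case (U), $(b,t)$ is not split over $LM$, so $Y(M)=\emptyset$. In case (R),
let $y\in Y(M)$. We show that $\lambda(y)$ has odd valuation in
$\Mu=\Ku(\pi)$. Write $O$ for the valuation ring of $\Mu$.

Each of the four displayed algebras is $(\alpha,\beta t^e)$, with
$\alpha,\beta$ units and $e\in\{0,1\}$. Over $M$ it is generated by $i$ and
$j/\pi^e$, whose squares are units. The factors of $B_M$ are division by
(\ref{data})(3) and (4), and hence so are those of $B'_M\simeq B_M$. Thus in
each factor $i$ and $j/\pi^e$ generate the order of elements of integral reduced
norm, and $y$ preserves these orders.

Identify both $B_{\Ku}$ and $B'_{\Ku}$ with $M_2(\Ku)^4$, using in each
component
\[
i\mapsto\begin{pmatrix}\sqrt\alpha&0\\0&-\sqrt\alpha\end{pmatrix},\qquad
j\mapsto\begin{pmatrix}0&\beta t^e\\1&0\end{pmatrix}.
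\]
This defines a point $y_0\in Y(\Ku)$, and $y=y_0g$ is conjugation by some
$g=(g_1,\dots,g_4)\in GL_2(\Mu)^4$. Put $d=\diag(\pi,1)$. The $O$-algebra
generated by $i$ and $j/\pi^e$ is $d^eM_2(O)d^{-e}$. So if $e,e'$ are the
exponents in the $m$th components of $B,B'$, then $d^{-e'}g_md^{e}$ normalizes
$M_2(O)$, and therefore lies in $\Mu^*GL_2(O)$. Hence the valuation of
$\det g_m$ is congruent to $e+e'$ modulo 2.

The pairs $(e,e')$ are $(1,1),(1,1),(1,1),(0,1)$, so $\nu(g)=\prod\det g_m$ has
odd valuation. On the other hand $\lambda(y_0)$ comes from $\Ku$, so its
valuation in $\Mu$ is even. Thus $\lambda(y)=\lambda(y_0)\nu(g)$ is not a square,
and $X(M)=\emptyset$.
\end{proof}

\begin{rem}\label{padding}
Multiplying both group and torsor by $\G_m^r$ or $SL_2^r$ raises the rank by
$r$ and does not change the fields over which there are points. This
observation, due to Colliot-Th\'el\`ene \cite[Remark 2.6]{GS}, completes the
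proof of (\ref{ranks}).
\end{rem}

The next two remarks concern semisimple groups of rank 3 and are not used
elsewhere.

\begin{rem}\label{rank3}
There is a counterexample under a semisimple group of rank 3 over $K((s))$.
Take $P=L$, $B=(ub,at)$ and $B'=(u\,\sigma b,at)$. Then $\Delta=(\eta,t)$ is
nonzero, has corestriction zero, and is killed by $K(\sqrt t)$ and by
$L(\sqrt{at})$. Choose $X$ over $K$, extend scalars to $K((s))$, and twist by
$s$. By (\ref{cover})(3), the result has a zero-cycle of degree 2.

An extension $M$ of $K((s))$ of degree at most 2 that kills $\Delta$ must be
$M_0((s))$, with $M_0/K$ quadratic and $\Delta_{M_0}=0$. For $y_0\in Y(M_0)$, the
$s$-adic valuation of $\lambda(y_0)$ is odd. The algebra $B_{M_0}$ is division,
by (U) or by (\ref{data})(4), so $\nu(g)$ has even valuation for all
$g\in B_M^*$. Hence no point of $Y(M)=y_0B_M^*$ lifts.
\end{rem}

\begin{rem}\label{never}
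For a separable cubic extension $L/K$ of any field of characteristic $\neq2$,
there is no counterexample under $R_{L/K}PGL_2$. So \cite[Theorem 2.4]{GS} is
false for $p=3$.

Indeed, let $D$ be the quaternion $L$-algebra of a torsor with a zero-cycle of
degree 2. Some closed point has degree not divisible by 4. Over a maximal
prime-to-2 extension $K'$ of $K$ all degrees are powers of 2, so there is a
point over some $K'(\sqrt c)$. Thus $D\otimes_KK'$ contains a pure quaternion
with square $c$. For pure $q\in D$, the condition $q^2\in K$ is the vanishing of
two quadratic forms $q_1,q_2$ over $K$. By the Amer--Brumer theorem \cite{Br},
they have a nontrivial common zero if and only if $q_1+xq_2$ is isotropic over
$K(x)$. By Springer's theorem \cite[Ch.~VII, \S2]{La}, isotropy descends along
extensions of odd degree. So $q^2\in K$ for some nonzero pure $q\in D$, and the
torsor has a point over $K(\sqrt{q^2})$.
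\end{rem}

\section{Examples over $p$-adic Fields and over $\Q$}

We end with a short proof of \cite[Theorem 3.5]{GS}. It uses two facts about a
$p$-adic field $k$. A finite extension splits a central division $k$-algebra of
degree $p$ exactly when its degree is divisible by $p$ \cite[Ch.~VI, \S1]{CF}.
The group $k^*$ has a direct factor $\Z_p^{[k:\Q_p]}$
\cite[Ch.~II, (5.7)]{Ne}.

\begin{thm}\label{padic}
Let $E$ be a finite extension of a $p$-adic field $k$ into which every
extension of $k$ of degree $p$ embeds. A nontrivial torsor $X$ under
$R_{E/k}PGL_p$ has a zero-cycle of degree $p$ and no closed point of degree 1 or
$p$.
\end{thm}

\begin{proof}
The torsor corresponds to a central division $E$-algebra of degree $p$. So
$X(M)\neq\emptyset$ exactly when every factor of $E\otimes_kM$ has degree
divisible by $p$ over $E$. This fails if $[M:k]$ divides $p$, for then $E$ is a
factor. It holds if $[M:k]$ is a power $p^r$ that does not divide $N=[E:k]$,
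since every factor contains $M$.

Choose $k'/k$ of degree $N+1$, so that $E'=E\otimes_kk'$ is a field. Suppose
$x\in E'^*$ and $x^p\in k'$. As $\tau$ runs over the $N$ embeddings of $E'$ over
$k'$, the $p$th roots of unity $\tau(x)/x$ determine $x$ modulo $k'^*$. So at
most $p^N$ classes of $k'^*/k'^{*p}$ become trivial in $E'$. There are at least
$p^{N+1}$ classes, so some $c\in k'^*$ is not a $p$th power in $E'$. For
$M=k'(\sqrt[p]{c})$, the algebra $E\otimes_kM$ is a field of degree $p(N+1)$ over
$E$, so $X(M)\neq\emptyset$. Since $p$ divides $N$, we have
$\gcd(p^r,p(N+1))=p$.
\end{proof}

\begin{ex}\label{rank8}
Let $E=\Q(\sqrt{-1},\sqrt2,\sqrt5)$. Then $E\otimes\Q_2$ is a field of degree 8
containing every quadratic extension of $\Q_2$, and 41 splits completely in
$E$. By the Albert--Brauer--Hasse--Noether theorem, a quaternion algebra over a
number field is determined by its ramified places, which may be any finite set
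of noncomplex places of even size \cite[Ch.~VII]{CF}. Let $D=(\alpha,\beta)_E$
ramify exactly at the dyadic place and at one place above 41. Let $X$ be the
corresponding torsor under $R_{E/\Q}PGL_2$, a group of rank 8.

By (\ref{padic}) and its proof, $X_{\Q_2}$ is a counterexample with points over
fields of degrees 16 and 18. Approximate a defining polynomial of each by a
rational polynomial that is Eisenstein at 41. By Krasner's lemma we get number
fields $M$ of degrees 16 and 18 for which $D\otimes_\Q M$ is split at every
place, and hence split. So $X$ has a zero-cycle of degree 2. It has no point of
degree 1 or 2, since $X_{\Q_2}$ has none.

Finally, the Weil restriction to $\Q$ of $x^2-\alpha y^2=\beta$ is a torsor under
a torus of rank 8 with points over the same fields as $X$. It too is a
counterexample over $\Q$ and over $\Q_2$.
\end{ex}

\begin{thebibliography}{KMRT98}

\bibitem[Bha16]{Bh} N. Bhaskhar, On Serre's injectivity question and norm
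principle, \emph{Comment. Math. Helv.} 91 (2016), 145--161.

\bibitem[BP14]{BP} J. Black and R. Parimala, Totaro's question for simply
connected groups of low rank, \emph{Pacific J. Math.} 269 (2014).

\bibitem[BRG24]{BR} M. Borovoi, Z. Reichstein and P. Gille, The power operation
in the Galois cohomology of a reductive group over a number field,
arXiv:2403.07659.

\bibitem[Bru78]{Br} A. Brumer, Remarques sur les couples de formes
quadratiques, \emph{C. R. Acad. Sci. Paris} 286 (1978).

\bibitem[CF67]{CF} J. W. S. Cassels and A. Fr\"ohlich (eds.), \emph{Algebraic
Number Theory}, Academic Press, 1967.

\bibitem[GH04]{GH} S. Garibaldi and D. Hoffmann, Totaro's question for $G_2$,
$F_4$, and $E_6$, arXiv:math/0412148.

\bibitem[GS16]{Go} R. Gordon-Sarney, Totaro's question for tori of low rank,
arXiv:1603.07718.

\bibitem[GSS17]{GS} R. Gordon-Sarney and V. Suresh, Totaro's question on
zero-cycles on torsors, arXiv:1702.00516. Journal version: \emph{Duke Math. J.}
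167 (2018).

\bibitem[KMRT98]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol,
\emph{The Book of Involutions}, Amer. Math. Soc., 1998.

\bibitem[Lam05]{La} T. Y. Lam, \emph{Introduction to Quadratic Forms over
Fields}, Amer. Math. Soc., 2005.

\bibitem[Neu99]{Ne} J. Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem[ORS26]{ORS} D. Ofek, Z. Reichstein and F. Scavia, Finite abelian
subgroups of algebraic groups, arXiv:2608.01595.

\bibitem[San81]{Sa} J.-J. Sansuc, Groupe de Brauer et arithm\'etique des groupes
alg\'ebriques lin\'eaires sur un corps de nombres, \emph{J. reine angew. Math.}
327 (1981), 12--80.

\bibitem[Ser95]{Se} J.-P. Serre, Cohomologie galoisienne: progr\`es et
probl\`emes, \emph{Ast\'erisque} 227 (1995), 229--257.

\bibitem[Tot04]{To} B. Totaro, Splitting fields for $E_8$-torsors, \emph{Duke
Math. J.} 121 (2004), 425--455.

\end{thebibliography}

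\end{document}
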